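\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Irr}{\operatorname{Irr}}

\begin{document}

\title{Zeta Functions of Spherical Buildings in All Dimensions:\\ The Exact Range of the Power-of-$q$ Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shen proved that every reciprocal pole of the edge zeta function of the building of a finite group of Lie type over $\mathbb F_q$ is a root of a power of $q$. We determine exactly when this law holds for the zeta functions that count closed geodesics of simplices with $r$ vertices. In rank $n$ it holds for all $r$ in types $\mathbf A$, $\mathbf B$ and $\mathbf F_4$. In type $\mathbf D_n$ it holds if and only if $r\le3$ or $r=n$, and in type $\mathbf E_n$ if and only if $r\le 2$ or $r=n$. The answer does not depend on $q$. Whenever the law holds, we find the least exponent on each component.
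\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Ihara's zeta function counts closed geodesics in a graph. A building has geodesics in every dimension: a simplex moves forward by dropping its oldest vertex and adding one that is opposite to it in the link of the remaining face. For the affine building of $\mathrm{PGL}_n$, flows of this kind were studied by Lubetzky, Lubotzky and Parzanchevski \cite{LLP}. Kang and Yu \cite{KY} recently showed that the zeta functions of all dimensions combine into an Ihara-type identity, and we use their successor relation.

For the spherical building of a finite group of Lie type over $\mathbb F_q$, the two lowest dimensions are understood. Geodesics of vertices are walks in an oppositeness graph, whose squared eigenvalues are powers of $q$ by a theorem of Brouwer \cite{Br}. Edges were treated by Shen, first in type $\mathbf A$ \cite{Sh1} and then in all types \cite{Sh2}. The main theorem of \cite{Sh2} says that some power of each edge eigenvalue is an integer power of $q$. That paper leaves the study of higher-dimensional zeta functions as a further direction.

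Our main result, Theorem~\ref{main}, extends Shen's theorem to every dimension in which it is true, and shows that it is false in all the others, for every $q$. It holds in all dimensions for the linear, symplectic, unitary and odd orthogonal groups, among others. In type $\mathbf E$ it already fails for triangles. For example, the inverse of the triangle zeta function of $E_6(q)$ is divisible by
\[
1+q^{35}(q+1)^2(q-1)\,u^{15}-q^{73}u^{30},
\]
whose reciprocal roots are not roots of powers of $q$. Where the law holds we obtain the optimal exponent. In particular, the exponent found for edges in \cite{Sh2} cannot be lowered. Theorem~\ref{refined} adds a closed formula for the zeta function in most of these cases.

As in \cite{Br,Sh2}, the positive results rest on Springer's theorem on the central element $T_{w_S}^2$ of the Hecke algebra. We follow a geodesic through the arrangement that the walls cut out on the span of a simplex. The underlying groupoid goes back to Deodhar \cite{De} and Brink--Howlett \cite{BH}; see \cite{DM,GHLY} for its lift to braid groups. For edges the arrangement lies in a plane and the geodesic simply rotates, which explains the decomposition of Luo used in \cite{Sh2}. In higher dimensions the geodesic is a zigzag in the sense of \cite{DP}. The corresponding braid may or may not be a root of a full twist, the situation studied by Brou\'e--Michel \cite{BM} and Digne--Michel \cite{DM}. The case of chambers follows quickly from known facts on Coxeter elements, so the new content lies in the intermediate dimensions. The negative results come from a uniform calculation in type $\mathbf D$ and twelve finite calculations in type $\mathbf E$.

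\paragraph{Organization of the paper}
\begin{itemize}
\item Section~\ref{s1} defines the zeta functions and states the main theorem.
\item Section~\ref{s2} expresses the successor operator through the Hecke algebra and the restricted arrangement.
\item Section~\ref{s3} proves the positive half of the theorem and its refined form.
\item Section~\ref{s4} proves the negative half by exhibiting explicit eigenvalues.
\end{itemize}

\section{Settings and Main Theorem}\label{s1}

\paragraph{The group and its building}
Let $G$ be a finite group of Lie type over $\mathbb F_q$, split or twisted. Let $\B$ be its building, $(W,S)$ the Coxeter system of $\B$, and $n=|S|$. We assume that $W$ is irreducible; Remark~\ref{reducible} covers the general case. A panel of cotype $s$ lies in $q_s+1$ chambers, and $q_s$ is an integer power of $q$. (For the Suzuki and Ree groups, $q$ is the relevant odd power of $2$ or $3$.) If $W$ has type $\mathbf D$ or $\mathbf E$, then all $q_s$ equal $q$. Types always refer to $W$, so $\mathbf B_n=\mathbf C_n$.

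\paragraph{Geodesics and zeta functions}
Let $1\le r\le n$. An \emph{$r$-frame} is an ordered tuple $(x_1,\dots,x_r)$ of distinct vertices spanning a simplex. Its \emph{successors} are the frames $(x_2,\dots,x_r,x_{r+1})$ such that $x_{r+1}$ is opposite to $x_1$ in the link of $\{x_2,\dots,x_r\}$. Let $U_r$ be the operator on functions on $r$-frames that sums over successors. If $N_r(l)$ is the number of closed chains of $l$ successors, put
\[
Z_r(\B,u)=\exp\Bigl(\sum_{l\ge1}N_r(l)\frac{u^l}{l}\Bigr)=\frac1{\det(1-uU_r)}.
\]
Thus $U_1$ is the oppositeness operator, $Z_2$ is the edge zeta function of \cite{Sh2}, and $Z_n$ counts closed galleries of chambers.

\paragraph{Type orbits}
The \emph{type} of a frame is the tuple $\bt=(t_1,\dots,t_r)$ of the types of its vertices. Its successors have type $(t_2,\dots,t_r,w_Kt_1w_K)$, where $K=S-\{t_2,\dots,t_r\}$. This rule permutes the types, and its cycles are the \emph{type orbits}. The operator $U_r$ is a direct sum over type orbits $C$, and accordingly $Z_r=\prod_C Z_C$. We write $N(C)$ for the number of hyperplanes that the walls of $W$ cut out on the linear span of a face whose type lies in $C$.

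Call a complex number $\lambda$ \emph{radical} if $\lambda^k\in q^{\Z}$ for some integer $k\geq1$.

\begin{thm}\label{main}
All eigenvalues of $U_r$ are radical if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $r\in\{1,2,n\}$;
\item[(b)] $W$ has type $\mathbf A_n$, $\mathbf B_n$ or $\mathbf F_4$;
\item[(c)] $W$ has type $\mathbf D_n$ and $r=3$.
\end{enumerate}
In these cases, the least $k\ge1$ such that $\lambda^k\in q^{\Z}$ for all eigenvalues $\lambda$ on a type orbit $C$ is given by the following table, where $h$ is the Coxeter number of $W$.
\[
\begin{array}{c|c|c|c|c|c|c|c}
 & r=1 & r=2 & r=n & \mathbf A_n & \mathbf B_n & \mathbf F_4,\ r=3 & \mathbf D_n,\ r=3\\ \hline
k & 2 & 2N(C) & nh & r(r+1) & 2r^2 & 24 & 12,\ 30,\ 18
\end{array}
\]
The three values in the last column correspond to $N(C)=7,8,9$.
\end{thm}

So the law holds in all dimensions precisely when $n\le2$ or $W$ has type $\mathbf A_n$, $\mathbf B_n$, $\mathbf D_4$ or $\mathbf F_4$.

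\paragraph{Notation and conventions}
For $I\subseteq S$, the longest element of $W_I=\langle I\rangle$ is $w_I$. The Hecke algebra $\Hk$ has basis $(T_w)_{w\in W}$, with $(T_s-q_s)(T_s+1)=0$. We write $q_w$ for the product of the $q_s$ along a reduced word for $w$, and $e_I=\sum_{w\in W_I}T_w/\sum_{w\in W_I}q_w$. The algebra identities in Sections~\ref{s2} and~\ref{s3} are valid for arbitrary positive real parameters.

For such parameters $\Hk$ is semisimple. Its simple modules $M_\chi$ are indexed by $\chi\in\Irr(W)$, and their characters depend continuously on the parameters \cite[\S9.3]{GP}. Springer's theorem \cite[Theorem 9.2.2]{GP} states that $T_{w_S}^2$ is central and acts on $M_\chi$ by
\begin{equation}\label{springer}
z_\chi=\prod_{\mathcal R}q_s^{\,|\mathcal R|\,(1+\chi(s)/\chi(1))}.
\end{equation}
Here $\mathcal R$ runs over the conjugacy classes of reflections, $s\in\mathcal R\cap S$, and the exponents are integers. The same applies to every $W_K$.

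\section{From the Zeta Function to a Restricted Arrangement}\label{s2}

\subsection{Moves and their Hecke operators}

Let $\bt=(t_1,\dots,t_r)$ be a type and $I=S-\{t_1,\dots,t_r\}$. We call the positions $1,\dots,r$ \emph{labels}. The \emph{move} with label $i$ replaces $t_i$ by $w_Kt_iw_K$, where $K=I\cup\{t_i\}$. It changes $I$ into $I'=w_KIw_K$. We attach to it the element $\nu=w_Iw_K$. Since $T_\nu=T_{w_I}^{-1}T_{w_K}$, we have $e_IT_\nu=T_\nu e_{I'}$.

For a word $\omega$ in the labels, let $T(\bt,\omega)=T_{\nu_1}T_{\nu_2}\cdots$ be the product along the successive moves, starting from $\bt$. For instance,
\begin{equation}\label{twice}
T(\bt,ii)=T_{w_I}^{-2}T_{w_K}^2 .
\end{equation}

Let $F$ be the space of complex functions on chambers and $\delta$ the Weyl distance. The algebra $\Hk$ acts faithfully on $F$ by $(T_wf)(x)=\sum_{\delta(x,y)=w}f(y)$. Hence every $M_\chi$ occurs in $F$, with some multiplicity $d_\chi>0$. The functions on frames of type $\bt$ form the subspace $e_IF$.

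\begin{lemma}\label{hecke}
The map $T_\nu:e_{I'}F\to e_IF$ sums a function over all frames obtained by replacing the $i$-th vertex by an opposite vertex in the link of the others.
\end{lemma}

\begin{proof}
Fix a chamber $x$ containing the given frame. A residue $R$ of type $I'$ represents one of the frames in question if and only if $\delta(x,R)\subseteq W_Iw_KW_{I'}=\nu W_{I'}$. The element $\nu$ is the shortest in this coset. So such a residue contains exactly one chamber at distance $\nu$ from $x$, namely the projection of $x$. The other residues contain none.
\end{proof}

Let $\omega_l$ consist of the first $l$ letters of $12\cdots r\,12\cdots r\cdots$. Passing to a successor $l$ times amounts to performing the moves $\omega_l$ and rotating the positions. If $C$ is the type orbit of $\bt$, $c=|C|$ and $T_C=T(\bt,\omega_c)$, then Lemma~\ref{hecke} gives
\begin{equation}\label{det}
Z_C(u)^{-1}=\prod_{\chi\in\Irr(W)}\det\bigl(1-u^cT_C\mid e_IM_\chi\bigr)^{d_\chi}.
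\end{equation}

\subsection{Galleries in the restricted arrangement}

Let $\mathcal C$ be the fundamental chamber of the reflection representation of $W$. Let $\mathcal C_I$ be its face with stabilizer $W_I$, and $V_I$ the span of that face. The walls not containing $V_I$ cut out an arrangement $\A_I$ in $V_I$. Its chambers are faces of the Coxeter complex, so they are simplicial cones.

A word $\omega$ determines the cones $\nu_1\cdots\nu_j\,\mathcal C_{I_j}$, where $I_j$ is the set reached after $j$ moves. They form a gallery in $\A_I$. The move with label $i$ crosses the facet opposite to the ray labelled $i$, and the new ray inherits that label.

\begin{lemma}\label{gallery}
\begin{enumerate}
\item[(i)] If the gallery crosses no hyperplane twice, then $T(\bt,\omega)=T_w$ for an element $w$ that depends only on its last cone. If it crosses every hyperplane once, then $w=w_Iw_S$.
\item[(ii)] The label of a ray does not depend on the gallery by which it is reached.
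\end{enumerate}
\end{lemma}

\begin{proof}
The walls separating $\mathcal C$ from $w_Iw_K\mathcal C$ are those that contain $V_K$ but not $V_I$. Hence the walls separating $\nu_1\cdots\nu_{j-1}\mathcal C$ from $\nu_1\cdots\nu_j\mathcal C$ are exactly those that meet $V_I$ in the hyperplane crossed at step $j$. If no hyperplane is repeated, the lengths of the $\nu_j$ add up, and their product is determined by the set of hyperplanes crossed. This proves (i).

Closed galleries are generated by backtracks and by the polygons around faces of codimension two. Such a polygon has an even number of sides and uses two labels alternately, so it restores the labels. This proves (ii).
\end{proof}

In the Coxeter complex each frame has exactly one successor. All frames with type in $C$ have the same period under this permutation, which we call the \emph{thin period} of $C$. It is a multiple of $c$, and by (ii) a multiple of $r$.

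\section{Hecke Algebra Reduction and the Radical Cases}\label{s3}

In each case of Theorem~\ref{main} we show that the tabulated $k$ is the thin period, and that $T(\bt,\omega_k)$ is a product of commuting elements to which \eqref{springer} applies.

\subsection{Reflection arrangements}

\begin{prop}\label{reflection}
Suppose that $\A_I$ is combinatorially isomorphic to the arrangement of a finite Coxeter group $W'$ that is irreducible or of rank two. Let $h'$ be the Coxeter number of $W'$ and $k=rh'$. Then the moves satisfy the braid relations of $W'$, the thin period is $k$, and
\[
T(\bt,\omega_k)=T_{w_I}^{-2}\,T_{w_S}^2 .
\]
\end{prop}

\begin{proof}
Identify the labels with the simple reflections of $W'$. The two sides of a braid relation are minimal galleries with the same ends. By Lemma~\ref{gallery} they give the same element of $\Hk$ and the same final type. So $T(\bt,\omega)$ depends only on the image of $\omega$ in the Artin monoid of $W'$.

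In that monoid, the $h'$-th power of the product of the generators, taken in any order, is the square of the lift of the longest element \cite{BS}. By Lemma~\ref{gallery}(i) the two halves of this square give $T_{w_I}^{-1}T_{w_S}$ and $T_{w_{I^*}}^{-1}T_{w_S}=T_{w_S}T_{w_I}^{-1}$, where $I^*=w_SIw_S$. This proves the formula. The thin period is $rh'$ because it is a multiple of $r$ and a Coxeter element of $W'$ has order $h'$.
\end{proof}

The proposition applies if $r=1$ (with $h'=2$), if $r=2$ (with $h'=N(C)$), and if $r=n$ (with $W'=W$). In type $\mathbf A_n$ the space $V_I$ has one coordinate for each of $r+1$ blocks, and $\A_I$ consists of the hyperplanes $y_i=y_j$. So $W'$ has type $\mathbf A_r$ and $h'=r+1$. In type $\mathbf B_n$ the hyperplanes are $y_i=\pm y_j$ and $y_i=0$ in $r$ coordinates. So $W'$ has type $\mathbf B_r$ and $h'=2r$.

\subsection{Triangles in type $\mathbf F_4$}

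Number the nodes $1,2,3,4$ along the diagram.

\begin{prop}\label{F4}
For $r=3$, every type orbit has thin period $24$. For a suitable type $\bt$ in it, $T(\bt,\omega_{24})$ is conjugate to $T_{w_K}^{-2}T_{w_S}^2$, where $K=\{2,3\}$.
\end{prop}

\begin{proof}
By the symmetry of the diagram we may assume that $I=\{1\}$ or $\{2\}$. These twelve types form two orbits of length six, through $(1,3,4)$ and $(1,4,3)$. For the first orbit,
\[
T_C=(T_1T_2)\,T_3\,T_4\,(T_2T_1)(T_3T_2T_3)\,T_4=(T_1T_2T_3T_2T_1)(T_4T_3T_2T_3T_4).
\]
The second orbit gives the conjugate of this element by $T_4$.

The two factors on the right are the two moves of the edge type $(1,4)$, whose complement is $K$. Both moves fix that type and have length $5$. Since $\ell(w_Kw_S)=20$, the arrangement $\A_K$ has four lines. Proposition~\ref{reflection} now shows that $T_C^4=T_{w_K}^{-2}T_{w_S}^2$, and that the corresponding element of $W$ has order four.
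\end{proof}

\subsection{The block model in type $\mathbf D$}\label{blocks}

Number the nodes $1',1,2,\dots,n-1$, with $1'$ and $1$ joined to $2$, and let $\theta$ interchange $1$ and $1'$. Embed $\Hk$ in the Hecke algebra $\widetilde\Hk=\Hk\oplus\Hk\tau$ of type $\mathbf B_n$. This algebra has generators $\tau,T_1,\dots,T_{n-1}$, with $\tau^2=1$ and $T_{1'}=\tau T_1\tau$.

If neither $1$ nor $1'$ occurs in $\bt$, then $\A_I$ has type $\mathbf B_r$. Otherwise, after applying $\theta$ if needed, the entries of $\bt$ are
\begin{equation}\label{normal}
1',\quad \mu_1,\quad \mu_1+\mu_2,\quad\dots,\quad \mu_1+\dots+\mu_{r-1}
\end{equation}
for a composition $(\mu_1,\dots,\mu_r)$ of $n$. Call its parts \emph{blocks}. A block is \emph{small} if it has size one, and \emph{large} otherwise. The arrangement $\A_I$ consists of the hyperplanes $y_i=\pm y_j$, together with $y_i=0$ for each large block.

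Replacing $1'$ by the node of $\tau$ gives a type for $\mathbf B_n$ with the same set $I$. Denote its moves by $s_0,\dots,s_{r-1}$. The move $s_0$ preserves the composition, and $s_i$ interchanges blocks $i$ and $i+1$. By Proposition~\ref{reflection} these moves satisfy the braid relations of $\mathbf B_r$. A word in them, read from a given composition, defines an element of $\widetilde\Hk$. The moves for $\mathbf D_n$ are as follows.
\begin{itemize}
\item The move at $\mu_1+\dots+\mu_i$ is $s_i$.
\item If the first block is large, the move at $1'$ is $s_0\tau^{\mu_1}$. Indeed, the longest elements of $\mathbf B_{\mu_1}$ and $\mathbf D_{\mu_1}$ differ by $\tau^{\mu_1}$.
\item If the first block is small, the move at $1'$ is $\tau s_1\tau=s_0s_1\tau$. The labels of the first two entries of \eqref{normal} change places.
\end{itemize}
A final factor $\tau$ occurs exactly when $\theta$ has to be applied to restore the form \eqref{normal}. So the product along a path is the corresponding word in the $s_i$, times $1$ or $\tau$. As the product lies in $\Hk$, the extra factor is $1$ whenever the word lies in $\Hk$. This is so for the square of any closed word.

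Let $\alpha,\beta$ be the labels of the first two entries of \eqref{normal}, in either order, and let $\gamma_2,\dots,\gamma_{r-1}$ be the labels of the others. A \emph{round} is the word $\alpha\beta\gamma_2\cdots\gamma_{r-1}$. If the first block is small, we use $\theta$ to put $\alpha$ at $1'$. The list above gives the effect of $\alpha\beta$:
\[
\begin{array}{l|l|l|c}
\text{first block, label at }1' & \text{second block} & \alpha\beta & \text{new label at }1'\\ \hline
\text{large},\ \alpha & \text{any} & s_0s_1 & \alpha\\
\text{small},\ \alpha & \text{large} & s_0s_1s_0 & \beta\\
\text{small},\ \alpha & \text{small} & s_0s_1s_0s_1 & \alpha\\
\text{large},\ \beta & \text{large} & s_1s_0 & \beta\\
\text{large},\ \beta & \text{small} & s_1s_0s_1 & \alpha
\end{array}
\]
Call the state \emph{passive} in the first row and \emph{active} in the others. When the new label is $\beta$, the word ends in $s_0$, which commutes with $s_2\cdots s_{r-1}$. We transfer this $s_0$ to the start of the next round. On a closed path this changes the product at most by conjugation. Every round then becomes one of the words
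\[
E=s_0s_1\cdots s_{r-1},\qquad P=s_0s_1E.
\]
The word $E$ sends the first block to the end, and $P$ sends the second block to the end. The table reduces to three rules.
\begin{enumerate}
\item[(R1)] If the state is active and the second block is small, the round is $P$. The new state is passive if and only if the first block is large.
\item[(R2)] If the state is active and the second block is large, the round is $E$. The new state is active.
\item[(R3)] If the state is passive, the round is $E$. The new state is passive if and only if the new first block is large.
\end{enumerate}

\begin{prop}\label{D3}
Let $W$ have type $\mathbf D_n$ with $n\ge4$, and let $r=3$. The thin period of $C$ is $k=12,30,18$ for $N(C)=7,8,9$. For a suitable $\bt\in C$, the eigenvalues of $T(\bt,\omega_k)$ are integer powers of $q$.
\end{prop}

\begin{proof}
If $N(C)=9$, then $\A_I$ has type $\mathbf B_3$ and Proposition~\ref{reflection} applies. Otherwise there are one or two large blocks. Let $\alpha$ be the label that follows $\gamma_2$ in the cyclic order, so that the flow proceeds by rounds. Write $\mathsf L,\mathsf S$ for large and small blocks, and mark passive states with a bar. The rules give two cycles, which contain all states:
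\begin{gather*}
\mathsf{LSS}\xrightarrow{P}\overline{\mathsf{LSS}}\xrightarrow{E}\mathsf{SSL}\xrightarrow{P}\mathsf{SLS}\xrightarrow{E}\mathsf{LSS},\\
\mathsf{LSL}\xrightarrow{P}\overline{\mathsf{LLS}}\xrightarrow{E}\overline{\mathsf{LSL}}\xrightarrow{E}\mathsf{SLL}\xrightarrow{E}\mathsf{LLS}\xrightarrow{E}\mathsf{LSL}.
\end{gather*}
In the Artin group of $\mathbf B_3$ the element $\Pi=E^3$ is central. With $R=s_0s_1$ we have $E=Rs_2$, and so $PE=RE^2=\Pi Rs_2^{-1}R^{-1}$. Therefore
\[
(PE)^2=\Pi^2Rs_2^{-2}R^{-1},\qquad (PE^4)^2=\Pi^4Rs_2^{-2}R^{-1}.
\]
These words represent $12$ and $30$ steps. By Proposition~\ref{reflection}, $\Pi^2$ gives $T_{w_I}^{-2}T_{w_0}^2$, where $w_0$ is the longest element of $\mathbf B_n$. The word $s_2^2$ gives an element of the form \eqref{twice}. The factors commute, and \eqref{springer} shows that their eigenvalues are integer powers of $q$.

At $q=1$ both words are trivial, so they lie in $\Hk$ and the thin period divides $12$ or $30$, respectively. The thin period is a whole number of rounds, hence a multiple of $12$ or $15$. It is not $15$, since at $q=1$ the word $PE^4=\Pi^2Rs_2^{-1}R^{-1}$ interchanges the two large blocks.
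\end{proof}

\subsection{Summary: the refined theorem}

Let $w_C\in W$ be the product of the elements $\nu$ along one period of $C$. Let $m_{C,\chi}(\zeta)$ be the multiplicity of $\zeta$ as an eigenvalue of $w_C$ on the $W_I$-fixed vectors of $\chi$.

\begin{thm}\label{refined}
Assume (a), (b) or (c) of Theorem~\ref{main}, and let $k$ be the tabulated number for $C$. Every eigenvalue $\lambda$ on $C$ satisfies $\lambda^k\in q^{\Z}$, and for some $\lambda$ the number $\lambda/|\lambda|$ is a primitive $k$-th root of unity. In cases (a) and in types $\mathbf A_n$ and $\mathbf B_n$, we have moreover, with $d=k/c$,
\[
Z_C(u)^{-1}=\prod_{\chi\in\Irr(W)}\ \prod_{\zeta^d=1}\Bigl(1-\zeta\,\bigl(z_\chi q_{w_I}^{-2}\bigr)^{1/d}u^c\Bigr)^{d_\chi\, m_{C,\chi}(\zeta)} .
\]
\end{thm}

\begin{proof}
The first assertion follows from \eqref{springer}, \eqref{det} and Propositions~\ref{reflection}, \ref{F4} and~\ref{D3}.

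For the second, replace each $q_s$ by $q_s^{\rho}$ with $0\le\rho\le1$, and replace $F$ by the regular module $\Hk$. This gives a continuous family of operators $U(\rho)$ on $\bigoplus_{\bt\in C}e_{I(\bt)}\Hk$. The eigenvalues of $U(1)$ are those of $U_r$ on $C$, up to multiplicity. By the same propositions, all eigenvalues of $U(\rho)^k$ are positive. So the multiset of the numbers $\lambda/|\lambda|$ is independent of $\rho$. But $U(0)$ is the successor permutation of the Coxeter complex, whose cycles have length $k$. Hence every $k$-th root of unity occurs.

For the formula we use the deformation argument of \cite{Sh2}. By Proposition~\ref{reflection}, $T_C^d$ acts on $e_IM_\chi$ by the scalar $z_\chi q_{w_I}^{-2}$. The multiplicities of the $d$-th roots of this scalar are determined by the traces of the elements $e_IT_C^j$. They are therefore continuous in $\rho$, hence constant, and at $\rho=0$ they equal $m_{C,\chi}(\zeta)$.
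\end{proof}

The second assertion shows that no smaller exponent works. This completes the positive half of Theorem~\ref{main}.

\begin{cor}
Let $j_1(\chi),\dots,j_{\chi(1)}(\chi)$ be the degrees in which $\chi$ occurs in the coinvariant algebra of $W$, listed with multiplicity. The gallery zeta function is given by
\[
Z_n(\B,u)^{-1}=\prod_{\chi\in\Irr(W)}\ \prod_{l=1}^{\chi(1)}\Bigl(1-e^{2\pi i j_l(\chi)/h}\,z_\chi^{1/h}\,u^n\Bigr)^{(n-1)!\,d_\chi}.
\]
\end{cor}

\begin{proof}
There are $(n-1)!$ type orbits, each of length $n$, and $w_C$ is a Coxeter element. Its eigenvalues in $\chi$ are the numbers $e^{2\pi ij_l(\chi)/h}$, by \cite[Proposition 4.5]{Sp}.
\end{proof}

\section{Explicit Non-Radical Eigenvalues}\label{s4}

It remains to treat $\mathbf D_n$ with $4\le r<n$, and $\mathbf E_n$ with $3\le r<n$.

\subsection{A test for radical numbers}\label{testsec}

Let $p$ be the prime dividing $q$, and fix a $p$-adic valuation on $\overline{\mathbb Q}$ with $\val(q)=1$.

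\begin{lemma}\label{test}
Suppose that all roots of $f\in\Z[y]$ are radical.
\begin{enumerate}
\item[(i)] Every root satisfies $|\lambda|=q^{\val(\lambda)}$. In particular, if $f$ is monic, no root has $|\lambda|<1$.
\item[(ii)] If exactly one root, counted with multiplicity, has valuation $a$, then that root is $\pm q^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda^k=q^j$, then $\lambda$ and all its conjugates have valuation $j/k$ and absolute value $q^{j/k}$. This gives (i). In (ii) it shows that the root has no other conjugate, so it is rational.
\end{proof}

We compute with $\sigma_s=q_sT_s^{-1}$. For a module $M$, identify $e_IM$ with the quotient $M/\sum_{s\in I}(\sigma_s-1)M$. The operator $q_\nu T_\nu^{-1}$ of a move is obtained by applying the $\sigma_s$ along a reduced word for $\nu$, from left to right. Composing these operators along $C$ gives $T_C^{-1}$ times a power of $q$. By \eqref{det}, it suffices to find one module on which this composite has a non-radical eigenvalue.

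\subsection{Type $\mathbf D$}

\begin{prop}\label{Dbad}
If $W$ has type $\mathbf D_n$ and $4\le r<n$, then $U_r$ has a non-radical eigenvalue.
\end{prop}

\begin{proof}
\textbf{Step 1: The orbit.}
Put $b=r-1\ge3$ and $m=n-b\ge2$. Start from the active state with composition $(m,1,\dots,1)$; that is, take $\bt=(m,1',m+1,\dots,n-1)$. By (R1)--(R3), the state recurs after the rounds $P\,E\,P^{b-1}E$. The square of this word is conjugate to a power of $T_C$. So it suffices to find a non-radical eigenvalue of the word in a module for $\widetilde\Hk$.

\textbf{Step 2: The module.}
We use the reflection module, with coordinates $\xi_1,\dots,\xi_n$ and
\[
\sigma_i:(\xi_i,\xi_{i+1})\mapsto\bigl(q\xi_{i+1},\ \xi_i+(1-q)\xi_{i+1}\bigr),\qquad
\tau:\xi_1\mapsto-\xi_1+(q-1)(\xi_2+\dots+\xi_n).
\]
The coordinates on $e_IM$ are the sums over the blocks, which we write as $(z;d_1,\dots,d_b)$.

Applying $\tau,\sigma_1,\dots,\sigma_{n-1}$ in turn sends $\xi$ to $(q\xi_2,\dots,q\xi_n,-\xi_1)$. If the first block has size $\mu$, the $\mu$-th power of this word differs from $E$ only by the longest element of that block, which acts trivially on block sums. Hence
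\[
E:(z;d_1,\dots,d_b)\mapsto\bigl(q^\mu d_1;\ q^\mu d_2,\dots,q^\mu d_b,\,-q^{\mu-1}z\bigr).
\]
A move $s_i$ with $i\ge1$ that carries this block past another multiplies the sum of the other block by $q^\mu$, and preserves the total. Undoing $s_2\cdots s_{r-1}$ therefore shows that $s_0s_1$ sends $(z;d_1,\dots,d_b)$ to
\[
\bigl(q^\mu d_1;\ -q^{\mu-1}z+(q^\mu-1)(d_2+\dots+d_b),\ d_2,\dots,d_b\bigr).
\]
If the second block is small, it follows that
\[
P:(z;d_1,\dots,d_b)\mapsto\bigl(-q^\mu z+q(q^\mu-1)(d_2+\dots+d_b);\ qd_2,\dots,qd_b,\,-q^\mu d_1\bigr).
\]

\textbf{Step 3: The product.}
The first two rounds have $\mu=m$. They give $q^{m+1}(d_2;g_1,\dots,g_b)$, where
\[
(g_1,\dots,g_{b-1})=(d_3,\dots,d_b,-q^{m-1}d_1),\qquad g_b=q^{m-2}z-q^{-1}(q^m-1)(d_2+\dots+d_b).
\]
The remaining rounds have $\mu=1$. After $P^{b-1}$ we reach $q^{n}(z';g_b,-g_1,\dots,-g_{b-1})$, where an alternating sum gives
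\[
z'=\begin{cases}d_2-(q-1)(g_1+\dots+g_{b-1}),& b\text{ odd},\\ -d_2+(q-1)g_b,& b\text{ even}.\end{cases}
\]
The last round gives $q^{n+1}(g_b;-g_1,\dots,-g_{b-1},-z'/q)$. So the equations for an eigenvalue $-q^{n+1}y$ are
\[
g_b=-yz,\qquad g_i=yd_i\quad(1\le i<b),\qquad z'=qyd_b.
\]

\textbf{Step 4: $b=2\kappa+1$ with $\kappa\geq1$.}
The last $b$ equations do not involve $z$, so the matrix is block triangular. Taking $d_{2j+1}=y^{\kappa+j}$ and $d_{2j+2}=-q^{m-1}y^j$ shows that every root of
\[
f(y)=qy^{2\kappa+1}+(q-1)(y^\kappa-q^{m-1})(y+\dots+y^\kappa)+q^{m-1}
\]
gives an eigenvalue. By the Newton polygon, exactly one root has valuation $-1$. However, $f(1/q)=q^{-\kappa}(1+q^{m-1})>0$. Also $f(-1/q)>0$, because there the last two factors of the middle term are both negative, and $q^{m-1}>q^{-2\kappa}$. By Lemma~\ref{test}(ii), some root is not radical.

\textbf{Step 5: $b=2\kappa$ with $\kappa\ge2$.}
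Take $d_{2j-1}=0$ and $d_{2j}=y^{j-1}$. The remaining equations are
\[
(y+q^{m-2})z=q^{-1}(q^m-1)(1+\dots+y^{\kappa-1}),\qquad qy^\kappa+1=-(q-1)yz.
\]
Eliminating $z$ shows that every root of
\begin{align*}
f(y)&=(qy+q^{m-1})(qy^\kappa+1)+(q-1)(q^m-1)(y+\dots+y^\kappa)\\
&=(q^2y^\kappa+1)(y+q^{m-1})+(q-1)(q^m-y)(y+\dots+y^{\kappa-1})
\end{align*}
gives an eigenvalue. The constant term is $q^{m-1}$ and the coefficient of $y$ is prime to $p$. So exactly one root has valuation $m-1$. The first expression gives $f(q^{m-1})>0$, and the second gives $f(-q^{m-1})\ne0$. Lemma~\ref{test}(ii) applies again.
\end{proof}

\subsection{Type $\mathbf E$}

We use Bourbaki's numbering: the nodes $1,3,4,\dots,n$ form a path, and $2$ is joined to $4$. Put $v=\sqrt q$. On the reflection module $\C^S$, the operator $\sigma_s$ changes only the coordinate $x_s$, by
\[
x_s\mapsto-v^2x_s+v\sum_{s'\sim s}x_{s'} .
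\]
The coordinates on $e_IM$ are the $x_j$ with $j\notin I$.

\begin{lemma}\label{step}
Consider the move at a node $j$. Let $K_0$ be the component of $I\cup\{j\}$ containing $j$, with Coxeter number $h_0$ and opposition $s\mapsto s^*$. Let $\Omega$ be $(v+v^{-1})\mathrm{Id}$ minus the adjacency matrix of $K_0$. The move replaces the coordinate $x_j$ by
\[
x_{j^*}=-v^{h_0}x_j+\sum_l p_lx_l,\qquad p_l=(\Omega^{-1})_{j^*l'}+v^{h_0}(\Omega^{-1})_{jl'},
\]
where $l$ runs over the nodes outside $K_0$ that have a neighbour $l'$ in $K_0$.
\end{lemma}

\begin{proof}
Since $W_I$ contributes trivially on the quotient, we may compute with the product $\Delta$ of the $\sigma_s$ along a reduced word for $w_{K_0}$. It conjugates $\sigma_s$ to $\sigma_{s^*}$ for $s\in K_0$, so it sends the basis vector $\varepsilon_s$ to a multiple of $\varepsilon_{s^*}$. Comparing adjacent nodes shows that the multiple does not depend on $s$. The determinant shows that it is $\pm v^{h_0}$, and setting $v=1$ shows that the sign is negative.

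Let $\tilde x$ agree with $x$ outside $K_0$ and equal $\Omega^{-1}\sum_lx_l\varepsilon_{l'}$ on $K_0$. Then $\tilde x$ is fixed by all $\sigma_s$ with $s\in K_0$. Hence $(\Delta x)_{j^*}=\tilde x_{j^*}-v^{h_0}(x_j-\tilde x_j)$.
\end{proof}

Only the following values of $p_l$ are needed.
\begin{itemize}
\item $K_0$ is a path, with $l'$ and $j^*$ in positions $i$ and $i'$. Then $p_l=v^{|i-i'|+1}(1+v^2+\dots+v^{2e-2})$, where $e=\min(i,i',h_0-i,h_0-i')$.
\item $K_0=\mathbf D_4$ and $j$ is a leaf. Then $p_l=v+v^5$ if $l'=j$, and $p_l=v^3$ if $l'$ is another leaf.
\item $K_0=\mathbf D_5$ and $j$ ends a short arm. Then $p_l=v+v^5$, $v^3+v^7$ or $v^4$, according as $l'$ is $j^*$, $j$ or the end of the long arm.
\item $K_0=\mathbf D_6$ and $j$ is the neighbour of the branch node on the long arm. Then $p_l=v^3+v^7$ if $l'$ ends the long arm, and $p_l=v^3+v^5+v^7$ if $l'$ ends a short arm.
\end{itemize}

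Let $t_1,t_2,\dots$ be the sequence of vertex types along a geodesic, and now write $x_i$ for the coordinate attached to $t_i$. Lemma~\ref{step} is a linear recurrence of order $r$ for the $x_i$. Let $Y$ be the matrix expressing $x_{c+1},\dots,x_{c+r}$ in terms of $x_1,\dots,x_r$. This is the composite described in \S\ref{testsec}.

\paragraph{The first case in full}
Take $\mathbf E_6$ and $\bt=(1,2,4)$. The period is $15$, and $x_{i+3}=-v^{h_0}x_i+p\,x_{i+1}+p'x_{i+2}$ with the following data, where $\pi=v+v^3$:
\[
\setlength{\arraycolsep}{4.5pt}
\begin{array}{c|ccccccccccccccc}
i&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
t_i&1&2&4&3&2&6&4&2&5&1&3&4&1&3&5\\
h_0&3&2&4&5&2&3&4&4&5&2&2&5&2&4&5\\
p&0&v&v^3&\pi&0&v&v^3&v^2&0&v&v&0&v&v^2&v^2\\
p'&v&0&v^3&v^2&v&0&v^3&v&\pi&0&v&v\pi&0&v^3&\pi
\end{array}
\]
Running the recurrence gives
\[
Y=\begin{pmatrix}v^{18}&v^{17}&-v^{16}\\0&v^{18}+v^{20}&-v^{17}\\0&v^{15}+v^{17}+v^{19}&-v^{14}-v^{16}\end{pmatrix}.
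\]
Its characteristic polynomial is line 1 below. The lengths of the fifteen moves add up to $45$, so the eigenvalues of $T_C$ on this module are those of $q^{45}Y^{-1}$. This gives the factor quoted in the introduction.

\paragraph{The twelve polynomials}
Each line below gives the type of $W$, a starting type $\bt$, the period $c$, an integer $a$, and the polynomial $q^{-ar}\det(q^ay-Y)$. It is the result of running the recurrence exactly, in the variable $v$, for $c\le56$ steps. The factor in square brackets is called $f$.

{\small
\begin{enumerate}
\item $\mathbf E_6$, $(1,2,4)$, $c=15$, $a=7$:
\[(y-q^2)\bigl[y^2-(q+1)^2(q-1)y-q^3\bigr].\]
\item $\mathbf E_6$, $(1,3,2,6)$, $c=20$, $a=6$:
\[\bigl[y^4-(2q^3-q^2-1)y^3+(q^6-2q^5+q^4-2q^3+q^2-2q+1)y^2+q^3(q^3+q-2)y+q^6\bigr].\]
\item $\mathbf E_6$, $(5,6,3,1,2)$, $c=30$, $a=5$:
\[(y^2+q^3y+q^6)\bigl[y^3+(q-1)y^2+q^3(q-1)y-q^4\bigr].\]
\item $\mathbf E_7$, $(1,2,3)$, $c=15$, $a=10$:
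\[(y-q^4)\bigl[y^2-(q^2+1)(q^3-1)y-q^5\bigr].\]
\item $\mathbf E_7$, $(1,2,3,7)$, $c=24$, $a=7$:
\[\bigl[y^4-(q^7-q^3+q^2+1)y^3+(q^{13}+q^4)y^2-q^{10}(q^7+q^5-q^4+1)y+q^{17}\bigr].\]
\item $\mathbf E_7$, $(1,3,2,6,7)$, $c=30$, $a=6$:
\begin{align*}
(y+q^3)\bigl[&y^4-2(q-1)(q^3-1)y^3+q(2q^7-2q^6+q^5-4q^4+4q^3-q^2+2q-2)y^2\\
&+2q^5(q-1)(q^3-1)y-q^9\bigr].
\end{align*}
\item $\mathbf E_7$, $(5,6,7,3,1,2)$, $c=42$, $a=6$:
\[(y+q^3)^2(y-q^2)\bigl[y^3-(q^2-q+1)y^2+q^2(q^2-q+1)y-q^4\bigr].\]
\item $\mathbf E_8$, $(1,5,6)$, $c=30$, $a=20$:
\begin{align*}
\bigl[&y^3+(q^9+2q^8-q^6-3q^5-q^4-q^3+q^2+2q+1)y^2\\
&-q^6(q^9+2q^8+q^7-q^6-q^5-3q^4-q^3+2q+1)y-q^{15}\bigr].
\end{align*}
\item $\mathbf E_8$, $(1,2,3,8)$, $c=24$, $a=10$:
\[\bigl[\phi^2+q^3y\,\phi-q^6y^2\bigr],\qquad\text{where }\phi=y^2-(q-1)(q^5-1)y+q^6.\]
\item $\mathbf E_8$, $(1,2,3,7,8)$, $c=35$, $a=9$:
\[(y+q^6)(y-q^3)(y-q)\bigl[y^2-(q-1)(q^3-1)y+q^4\bigr].\]
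\item $\mathbf E_8$, $(1,3,2,6,7,8)$, $c=42$, $a=7$:
\begin{align*}
\bigl[&y^6-(q^4-2q^3+q^2-q+2)y^5-q^2(2q^5-3q^4+3q^3-2q^2+2q-2)y^4\\
&+q^3(q^8-2q^7+3q^6-4q^5+4q^4-4q^3+3q^2-2q+1)y^3\\
&+q^7(2q^5-2q^4+2q^3-3q^2+3q-2)y^2-q^{10}(2q^4-q^3+q^2-2q+1)y+q^{14}\bigr].
\end{align*}
\item $\mathbf E_8$, $(5,6,7,8,3,1,2)$, $c=56$, $a=7$:
\begin{align*}
\bigl[&y^7+2(q^3-1)y^6+q^2(q^4-q^3+q^2-3q+2)y^5-q^4(q^4-3q^3+3q^2-3q+2)y^4\\
&+q^6(2q^4-3q^3+3q^2-3q+1)y^3-q^8(2q^4-3q^3+q^2-q+1)y^2+2q^{11}(q^3-1)y-q^{14}\bigr].
\end{align*}
\end{enumerate}
}

As a check on the arithmetic, each polynomial is invariant under $(q,y)\mapsto(q^{-1},y^{-1})$ up to a signed monomial factor.

\begin{prop}\label{Ebad}
For every prime power $q$, each of the twelve polynomials $f$ has a non-radical root. Hence $U_r$ has a non-radical eigenvalue in type $\mathbf E_n$ whenever $3\le r<n$.
\end{prop}

\begin{proof}
In seven cases, $f$ changes sign between $0$ and $\pm1$ for all $q\ge2$:
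{\small
\[
\begin{array}{r|c|l}
\text{line}&f(0)&\\ \hline
1&<0&f(-1)=q^2-q>0\\
4&<0&f(-1)=q^3-q^2>0\\
5&>0&f(1)=-q^{15}+q^{14}+q^{13}-q^{10}-q^7+q^4+q^3-q^2<0\\
6&<0&f(1)=q^9-2q^7-q^6-2q^5+2q^4+q^3+2q^2-1>0\\
8&<0&f(-1)=2q^{14}+q^{13}-q^{12}-q^{11}-3q^{10}+2q^8+2q^7-3q^5-q^4-q^3+q^2+2q>0\\
11&>0&f(1)=-q^{14}+q^{13}+q^{12}+q^{11}-q^{10}-q^8-q^6-q^4+q^3+q^2+q-1<0\\
12&<0&f(1)=q^{14}-2q^{12}+q^{11}+q^{10}-2q^9+q^8-q^6+2q^5-q^4-q^3+2q^2-1>0
\end{array}
\]
}
So $f$ has a root with $0<|y|<1$, and Lemma~\ref{test}(i) applies. In the other five cases we read the valuations of the roots from the Newton polygon and compare them with the absolute values.

In line 2 the valuations are $0,0,3,3$. But $f(q^3)=-q^7(q-1)(q^3-1)<0$, so there is a real root greater than $q^3$.

In lines 3 and 7 the valuations are $0,2,2$. But $f(1)=q-q^3<0<f(q^2)$, so there is a root in $(1,q^2)$.

In line 9 the valuations are $0,0,6,6$. We have $\phi(1)=q^5+q$ and $\phi(q^3)<0$. Thus $f(1)>0$, while $f$ is negative at a zero of $\phi$ in $(1,q^3)$. So $f$ has a root in $(1,q^3)$.

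In line 10 the valuations are $0,4$. By Lemma~\ref{test}(ii), radical roots with product $q^4$ would have sum $\pm(q^4+1)$. The actual sum is $(q-1)(q^3-1)$, which lies strictly between $0$ and $q^4+1$.
\end{proof}

Theorem~\ref{refined} and Propositions~\ref{Dbad} and~\ref{Ebad} together prove Theorem~\ref{main}.

\begin{rem}\label{reducible}
Suppose that $\B$ is the join of irreducible buildings $\B_j$ of ranks $n_j$. A move keeps each label in its factor. On frames with $r_j$ vertices in $\B_j$, the operator $U_r^r$ is therefore the tensor product of the operators $U_{r_j}^{r_j}$. Each of these has a radical eigenvalue, coming from the trivial representation. So all eigenvalues of $U_r$ are radical if and only if the same holds for $U_{r_j}$ on $\B_j$ for every $j$ with $r_j>0$, in every decomposition $r=\sum r_j$ with $0\le r_j\le n_j$.
\end{rem}

\section*{Further Directions}
\addcontentsline{toc}{section}{Further Directions}

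\paragraph{(1) Individual type orbits}
Theorem~\ref{main} settles the question for each zeta function $Z_r$ as a whole. When it fails, some factors $Z_C$ may still obey the law, for instance those covered by Proposition~\ref{reflection}. We have not classified these orbits. Is it true that $Z_C$ obeys the law only if some power of its braid is a product of commuting full twists of parabolic subgroups and their inverses?

\paragraph{(2) An alternating identity}
In the affine setting of \cite{KY}, a twisted alternating product of the zeta functions of all dimensions is essentially an $L$-function. It would be interesting to find a spherical counterpart, and to see what becomes of the non-radical factors in it.

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{Bibliography}

\bibitem{BS} E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972), 245--271.

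\bibitem{BH} B. Brink and R. B. Howlett, \emph{Normalizers of parabolic subgroups in Coxeter groups}, Invent. Math. 136 (1999), 323--351.

\bibitem{BM} M. Brou\'e and J. Michel, \emph{Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees}, in: Finite Reductive Groups (Luminy, 1994), Progr. Math. 141, Birkh\"auser, 1997, 73--139.

\bibitem{Br} A. E. Brouwer, \emph{The eigenvalues of oppositeness graphs in buildings of spherical type}, in: Combinatorics and Graphs, Contemp. Math. 531, Amer. Math. Soc., 2010, 1--10.

\bibitem{De} V. V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra 10 (1982), 611--630.

\bibitem{DP} M. Deza and M. Pankov, \emph{On the lengths of zigzags in thin complexes}, arXiv:1602.05401.

\bibitem{DM} F. Digne and J. Michel, \emph{Parabolic Deligne--Lusztig varieties}, arXiv:1110.4863.

\bibitem{GHLY} O. Garnier, E. Heng, A. Licata and O. Yacobi, \emph{Normalisers of parabolic subgroups of Artin--Tits groups and Tits cone intersections}, arXiv:2509.21915.

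\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}, Oxford University Press, 2000.

\bibitem{KY} M.-H. Kang and J.-K. Yu, \emph{Zeta functions of $\mathrm{PGL}_n$ over non-Archimedean local fields}, arXiv:2607.21262.

\bibitem{LLP} E. Lubetzky, A. Lubotzky and O. Parzanchevski, \emph{Random walks on Ramanujan complexes and digraphs}, arXiv:1702.05452.

\bibitem{Sh1} J. Shen, \emph{Zeta functions for spherical Tits buildings of finite general linear groups}, arXiv:2311.17809.

\bibitem{Sh2} J. Shen, \emph{Edge zeta functions and eigenvalues for spherical buildings: a uniform Hecke algebra approach}, arXiv:2405.14395.

\bibitem{Sp} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974), 159--198.

\end{thebibliography}

\end{document}
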